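\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{var}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\trel}{t_{\rm rel}}

\title{Polynomial Mixing of the Edge-Flip Markov Chain at an Isolated Critical Point: Half-Dyadic Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\normalsize
Cannon, Miracle, and Randall proved that the edge-flip Markov chain on dissections of a square into equal-area rectangles mixes exponentially slowly for every bias $\lambda\neq1$. Their simulations suggested that it is fast at the single point $\lambda=1$. Polynomial mixing at that point has been proved for dyadic tilings, but there the chain is also fast for all $\lambda<1$. We drop the dyadic requirement in one of the two coordinates, and prove the predicted behavior for the resulting, exponentially larger, class of \emph{half-dyadic tilings}: the mixing time is polynomial in the number $n$ of rectangles at $\lambda=1$, and exponential on both sides of it. The bisection argument for dyadic tilings does not apply, because only a fraction $\Theta(n^{-2/3})$ of half-dyadic tilings have a bisector. We derive this exponent from a self-consistent renewal equation, and use it to run a recursion on notched rectangles. We also show that the relaxation time at $\lambda=1$ is $\Omega(n^{8/3})$.
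\end{abstract}

\section{Introduction}

We study the edge-flip Markov chain on tilings of the unit square by $n$ rectangles of area $1/n$. A move of this chain takes two tiles that share a full side and replaces that side by its perpendicular bisector. Call an interval \emph{dyadic} if it equals $[a2^{-j},(a+1)2^{-j}]$ for integers $j\ge0$ and $0\le a<2^j$. A tiling is \emph{half-dyadic} if the horizontal projection of every tile is dyadic. Nothing is required of the vertical projections, and $n$ may be any positive integer.

When $n=2^k$, enlarging the square to side $n$ places this class between two well-studied ones:
\[
\{\text{dyadic tilings}\}\ \subset\ \{\text{half-dyadic tilings}\}\ \subset\ \{\text{rectangular dissections}\}.
\]
In a dyadic tiling both projections of each tile are dyadic~\cite{lsv,jrs}. In a rectangular dissection the tiles are arbitrary lattice rectangles of area $n$~\cite{cmr}. In each class the chain performs only those flips that stay in the class. Its biased version has stationary weights $\lambda^{|\sigma|}$, where $|\sigma|$ is the total edge length of the tiling $\sigma$ in the $n\times n$ square.

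For rectangular dissections, Cannon, Miracle, and Randall~\cite{cmr} found the chain to be exponentially slow both for $\lambda>1$ and for $\lambda<1$. On the evidence of simulations they suggested that $\lambda=1$ is an isolated point of rapid mixing. We prove that this is what happens for half-dyadic tilings. The main result concerns the unbiased chain.

\begin{thm}\label{thm:upper}
There is a constant $\kappa$ such that the unbiased edge-flip Markov chain on half-dyadic tilings of size $n$ has relaxation time $O(n^{\kappa})$ and mixing time $O(n^{\kappa+1})$.
\end{thm}

\begin{thm}\label{thm:biased}
Let $n=2^k$. The relaxation and mixing times of the biased chain on half-dyadic tilings are $\exp(\Omega(n^2))$ for each fixed $\lambda>1$, and $\exp(\Omega(n\log n))$ for each fixed $\lambda<1$.
\end{thm}

We also bound from below the degree of the polynomial at $\lambda=1$.

\begin{thm}\label{thm:lower}
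The unbiased chain on half-dyadic tilings of size $n$ has relaxation time $\Omega(n^{8/3})$.
\end{thm}

Theorems~\ref{thm:upper} and~\ref{thm:lower} rest on a counting result.

\begin{thm}\label{thm:count}
There is a constant $\omega\in(2,8]$ such that the number of half-dyadic tilings of size $n$ is $\Theta(\omega^n n^{-2/3})$.
\end{thm}

The number of dyadic tilings is $\Theta(1.8445\ldots^{\,n})$~\cite{lsv}, so they form an exponentially small part of our state space. Every dyadic tiling with $n>1$ has a horizontal or vertical bisector. By contrast, for even $n$, Theorem~\ref{thm:count} shows that a random half-dyadic tiling has one with probability $\Theta(n^{-2/3})$.

We do not settle the question of~\cite{cmr} for unrestricted rectangular dissections, which remains open, and our proof gives no useful numerical value of $\kappa$.

\medskip\noindent{\bf Related work.}
Janson, Randall, and Spencer~\cite{jrs} introduced the chain on dyadic tilings and asked whether it mixes in polynomial time. It was shown in~\cite{cmr} to be fast for $\lambda<1$ and slow for $\lambda>1$. Cannon, Levin, and Stauffer~\cite{cls} then answered the question at $\lambda=1$, with relaxation time between $\Omega(n^{1.38})$ and $O(n^{4.09})$. Their paper is our starting point. We know of no earlier polynomial bound for a class of equal-area dissections that strictly contains the dyadic tilings. What separates dyadic tilings from general dissections at $\lambda<1$ is that, in the latter, a long thin tile can shift everything behind it to an odd offset. Half-dyadic tilings have this feature, and our proof of Theorem~\ref{thm:biased} adapts the two bottlenecks of~\cite{cmr}.

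Polynomial bounds for other flip chains include those for domino tilings~\cite{lrs,rt}, for triangulations of a convex polygon (see~\cite{afst} and its references), and for lattice triangulations biased toward short edges~\cite{cmss15,cmss16}.

\medskip\noindent{\bf Proof ideas.}
As in~\cite{cls}, and in the bisection method for spin systems~\cite{mar,cesi}, we compare a region with smaller regions and lose a constant factor at each scale. The blocks of~\cite{cls} are the halves of the square, and we can rarely use these. Tiles of full width, which we call bars, offer other places to cut, but with probability bounded away from zero a tiling has no bar anywhere near its middle. We therefore cut the left and right halves of the square at \emph{different} heights. The resulting blocks are rectangles with one notch. This family is closed under the cuts we need, and three block moves suffice to couple any two tilings with constant probability.

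The coupling needs up-to-constants estimates for the positions of the bars. These positions form a renewal process, whose step distribution turns out to be the square of its own renewal sequence. If that sequence decays like $n^{-\gamma}$, the steps have tail index $2\gamma-1$, and renewal theory predicts $\gamma=1-(2\gamma-1)$, that is, $\gamma=2/3$. Local renewal theorems~\cite{gl,cd} do not justify this calculation. They assume regular variation, which we do not know, and for tail index $1/3$ they also need local control of the steps. We instead obtain the estimate from a bootstrap using Fourier analysis.

\section{Background}

Throughout, $A\lesssim B$ means $A\le CB$ for an absolute constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\subsection{Half-Dyadic Tilings}

Rescale the square to $[0,1]\times[0,n]$, so that tiles have area $1$. A tile of \emph{level} $j$ has width $2^{-j}$ and height $2^j$. The \emph{bottom} and \emph{top} of a tile are the heights of its horizontal sides; these are integers. Let $\Omega_n$ be the set of half-dyadic tilings of size $n$, and let $Z_n=|\Omega_n|$, with $Z_0=1$.

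A tile of level $0$ is a \emph{bar}, and a tile of level $1$ is a \emph{half-bar}. Every tile other than a bar lies in the left or right half of the strip and has even height. So each maximal horizontal band without bars, which we call a \emph{stretch}, has even height $2m$, and the vertical midline splits it into two \emph{cells}. Doubling widths and halving heights identifies the tilings of a cell with $\Omega_m$. This identification respects flips and turns half-bars into bars. In particular $Z_0,\dots,Z_5$ are $1,1,2,3,8,14$.

\begin{lem}\label{lem:growth}
The limit $\omega=\lim Z_n^{1/n}$ exists, and $Z_n\le\omega^n\le 8^n$ for all $n$.
\end{lem}
\begin{proof}
Stacking tilings gives $Z_{m+n}\ge Z_mZ_n$, so the limit exists and equals $\sup Z_n^{1/n}$. Put $A_N=\sum_{1\le n\le N}Z_n8^{-n}$. A tiling is a sequence of bars and nonempty stretches, so $A_N\le\sum_{i\ge1}(1/8+A_{N-1}^2)^i$. By induction $A_N\le1/4$.
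\end{proof}

Let $x=1/\omega$. The \emph{weight} of a set of tilings of a region of area $a$ is $x^a$ times its cardinality. Define
\[
u_n=x^nZ_n,\qquad r_0=1,\quad r_i=xu_{i-1}\ \ (i\ge1),\qquad p_{2m+1}=xu_m^2,\quad p_{2m}=0\ \ (m\ge0).
\]
Thus $r_i$ is the weight of the tilings of size $i\ge1$ whose uppermost tile is a bar, and $p_\ell$ is the weight of a possibly empty stretch of height $\ell-1$ followed by a bar. Therefore
\begin{equation}\label{eq:renewal}
r_i=\sum_{\ell=1}^{i}p_\ell\,r_{i-\ell}\quad(i\ge1),\qquad\qquad p_{2m-1}=\frac{r_m^2}{x}\quad(m\ge1).
\end{equation}
Note that $0<r_i\le1$, that $r_{i+1}\ge xr_i$, and that $r_i^{1/i}\to1$.

\begin{lem}\label{lem:recurrent}
We have $\sum_\ell p_\ell=1$. Consequently $\omega>2$.
\end{lem}
\begin{proof}
Let $\phi=\sum_\ell p_\ell$. If $\phi>1$, then by~\eqref{eq:renewal} the series $\sum r_it^i$ diverges for some $t<1$, which is impossible.

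Suppose $\phi<1$, so that $\sum r_i=1/(1-\phi)$. Fix a small $\delta>0$. Choose $M\ge2$ with $\sum_{m>M}r_m\le\delta$, and then $t>1$ with $x^{-1}\sum_{1\le m\le M}(r_mt^m)^2\le\phi+\delta^2$. We claim that $\sum_{M<m\le N}r_mt^m\le2\delta$ for all $N\ge M$. If this holds for $N$, then
\[
\sum_{\ell\le N+1}p_\ell t^\ell\le\frac1x\sum_{1\le m\le N}(r_mt^m)^2\le\phi+\delta^2+\frac{4\delta^2}{x}.
\]
For $\delta$ small enough in terms of $\phi$ and $x$, equation~\eqref{eq:renewal} now gives $\sum_{i\le N+1}r_it^i\le1/(1-\phi)+\delta$. The terms with $i\le M$ sum to at least $1/(1-\phi)-\delta$, so the claim holds for $N+1$. Hence $\sum r_it^i<\infty$, contradicting $r_i^{1/i}\to1$.

Finally, $\sum_m Z_m^2x^{2m+1}=1$, whereas $\sum_{m\le5}Z_m^22^{-2m-1}>1.04$. So $x<1/2$.
\end{proof}

So $r_i$ is the probability that a renewal process with step distribution $p$, started at $0$, visits $i$. What remains of Theorem~\ref{thm:count} is the estimate
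\begin{equation}\label{eq:main}
r_i\asymp u_i\asymp(i+1)^{-2/3}\quad(i\ge0),\qquad\text{and hence}\qquad p_\ell\asymp\ell^{-4/3}\quad(\ell\text{ odd}).
\end{equation}
We prove it in Section~\ref{sec:count}, using only the facts above, and assume it until then. For even $n$, each of the two bisectors is present with probability $u_{n/2}^2/u_n\asymp n^{-2/3}$, as stated in the introduction.

For integers $1\le a<m$, let $g(a,m)$ be the weight of the tilings of size $m$ in which the first bar with top above $a$ has top $m$.

\begin{lem}\label{lem:overshoot}
We have $g(a,m)\gtrsim a^{1/3}m^{-4/3}$. For every $M\ge m$, the same lower bound holds for the probability that, in a uniform tiling of size $M$, the first bar with top above $a$ has top $m$.
\end{lem}
\begin{proof}
We have $g(a,m)=\sum_{i\le a}r_ip_{m-i}$. The terms with $m-i$ odd give the bound, by~\eqref{eq:main}. The probability in question is $g(a,m)u_{M-m}/u_M\gtrsim g(a,m)$.
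\end{proof}

\subsection{Markov Chains}

Consider a lazy, irreducible chain with transition matrix $P$, reversible with respect to $\pi$. Its relaxation time is the inverse of its spectral gap:
\begin{equation}\label{eq:trel}
\trel=\max_{f\text{ nonconstant}}\ \frac{\Var_\pi(f)}{\frac12\sum_{\sigma,\tau}\pi(\sigma)P(\sigma,\tau)(f(\sigma)-f(\tau))^2}.
\end{equation}
Its mixing time $\tmix$ is the number of steps needed to come within total variation distance $1/4$ of $\pi$ from every start. The two are related by~\cite[Chapter 12]{lp}
\begin{equation}\label{eq:relmix}
(\trel-1)\ln2\le\tmix\le\lceil\trel\ln(4/\min\pi)\rceil.
\end{equation}
If every transition between a set $A$ and its complement has an endpoint in a set $B$, then taking $f=\mathbf 1_A$ in~\eqref{eq:trel} gives
\begin{equation}\label{eq:bottleneck}
\trel\ge\frac{\min(\pi(A),\pi(A^c))}{2\pi(B)}.
\end{equation}

We will use the following form of Doeblin's argument. Norms are in $L^2$ of the uniform measure.

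\begin{lem}\label{lem:doeblin}
Let $\Pi_1,\Pi_2,\Pi_3$ be transition matrices on a finite set that are also orthogonal projections. Suppose there are $\varepsilon>0$ and a probability measure $\nu$ such that $\Pi_1\Pi_2\Pi_3(\sigma,\cdot)\ge\varepsilon\nu$ for all $\sigma$. Then every $f$ of mean zero satisfies $\|f\|\le\frac2\varepsilon\sum_i\|f-\Pi_if\|$.
\end{lem}
\begin{proof}
Let $K=\Pi_1\Pi_2\Pi_3$. The symmetric transition matrix $KK^*$ has all rows bounded below by $\varepsilon\nu K^*$. It therefore contracts $\max f-\min f$ by a factor $1-\varepsilon$, and its eigenvalues on mean-zero functions are at most $1-\varepsilon$. Hence $\|K^*f\|\le(1-\varepsilon/2)\|f\|$. To conclude, take norms in
\[
f-K^*f=(f-\Pi_3f)+\Pi_3(f-\Pi_2f)+\Pi_3\Pi_2(f-\Pi_1f).\qedhere
\]
\end{proof}

\section{The Edge-Flip Markov Chain $\M_n$}

From a tiling $\sigma\in\Omega_n$, one step of $\M_n$ is as follows.
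\begin{itemize}
\item With probability $1/2$, do nothing.
\item Otherwise choose a tile and one of its four sides, uniformly at random.
\item If that side is a full side of another tile, and replacing it by its perpendicular bisector gives a half-dyadic tiling, make the replacement.
\end{itemize}
Every flip exchanges two tiles of level $j$, one on top of the other, with two tiles of level $j+1$ that lie side by side. Each available flip has probability $1/(4n)$, so $\M_n$ is lazy and reversible with respect to the uniform measure. The biased chain accepts a flip from $\sigma$ to $\tau$ with probability $\min(1,\lambda^{|\tau|-|\sigma|})$.

\subsection{Notched Rectangles and Block Moves}

For integers $0\le s\le h$ with $s$ even, the \emph{notched rectangle} of height $h$ and notch $s$ is
\[
S(s,h)=\big([0,\tfrac12]\times[0,h]\big)\ \cup\ \big([\tfrac12,1]\times[s,h]\big).
\]
The two parts are its left and right \emph{columns}. We use the same name for vertical translates and mirror images, and we regard a cell of height $2m$ as a copy of $S(0,m)$.

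Let $\Omega(S)$ be the set of tilings of a notched rectangle $S$ by our tiles, so that $\Omega(S(0,n))=\Omega_n$. All bars lie between heights $s$ and $h$. Stretches and cells are defined as before, except that the two lowest cells start at heights $0$ and $s$. Since $s$ is even, all tile tops within one stretch have the same parity.

\begin{lem}\label{lem:connected}
Flips connect $\Omega(S)$ for every notched rectangle $S$.
\end{lem}
\begin{proof}
We show by induction on $h$ that every tiling of $S(s,h)$ can be changed into the one with bars above height $s$ and half-bars below. By induction each cell can be turned into a stack of half-bars. Above height $s$ these half-bars lie side by side in pairs, and each pair flips to two bars.
\end{proof}

For $f:\Omega(S)\to\mathbb R$ put
\[
\mcE_S(f)=\frac1{2|\Omega(S)|}\sum_{\sigma\sim\tau}(f(\sigma)-f(\tau))^2,
\]
where the sum is over ordered pairs that differ by a flip. Let $C(h)$ be the least constant such that $\Var(f)\le C(h)\mcE_S(f)$ under the uniform measure, for all $f$ and all notched rectangles $S$ of height at most $h$. It is finite by Lemma~\ref{lem:connected}, and the relaxation time of $\M_n$ is at most $4nC(n)$.

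A \emph{block move of range $h'$} on $S$ is given by a partition of $\Omega(S)$ into classes of the following kind. Each class consists of all tilings that have specified tiles outside some disjoint regions, called its blocks, and each block is a copy of a notched rectangle of height at most $h'$. The blocks may depend on the class, and a class with no blocks is a single tiling. The move replaces a tiling by a uniform element of its class. Its transition matrix $\Pi$ is an orthogonal projection.

\begin{lem}\label{lem:block}
For a block move $\Pi$ of range $h'$ on $S$, we have $\|f-\Pi f\|^2\le C(h')\mcE_S(f)$.
\end{lem}
\begin{proof}
The left side is the average variance of $f$ within a class. On a class the uniform measure is a product over the blocks, so this variance is at most the sum of the expected variances in the individual blocks. Apply the definition of $C(h')$ in each block. Each flip of $S$ is counted at most once.
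\end{proof}

\section{A Polynomial upper bound on the mixing time of $\M_n$}

The following proposition is proved in Section~\ref{sec:coupling}.

\begin{prop}\label{prop:coupling}
There are constants $\varepsilon>0$ and $h_0$ with the following property. For every notched rectangle $S$ of height $h\ge h_0$, there are block moves $\Pi_1,\Pi_2,\Pi_3$ of range $0.9h$ and a probability measure $\nu$ on $\Omega(S)$ such that $\Pi_1\Pi_2\Pi_3(\sigma,\cdot)\ge\varepsilon\nu$ for all $\sigma\in\Omega(S)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $S$ have height $h\ge h_0$. By Proposition~\ref{prop:coupling} and Lemmas~\ref{lem:doeblin} and~\ref{lem:block},
\[
\Var(f)\le36\varepsilon^{-2}\,C(0.9h)\,\mcE_S(f)\qquad\text{for all }f.
\]
It follows that $C(h)\le\max\{C(h_0),\,36\varepsilon^{-2}C(0.9h)\}$ for all $h$. Iterating $O(\log h)$ times shows that $C(h)$ is bounded by a polynomial in $h$. Hence $\trel\le4nC(n)=O(n^\kappa)$ for some $\kappa$. Since $|\Omega_n|\le8^n$, the bound on $\tmix$ follows from~\eqref{eq:relmix}.
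\end{proof}

\section{Lower bounds on the mixing time}

Let $N_y$ be the number of bars with top at most $y$. A flip that changes the set of bars creates or removes two bars with tops $y$ and $y+1$, for some $y$. It then changes the parity of $N_y$, and of no other $N_{y'}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n$ be large, and take $f=\sum_{y=1}^n(-1)^{N_y}$. A flip changes $f$ by $2$ if it affects the bars, and otherwise leaves $f$ unchanged. Counting each such flip from the tiling that contains the two bars, we get
\[
\mcE_{S(0,n)}(f)\le4\,\mathbb E[N_n]=4\sum_{i=1}^n\frac{r_iu_{n-i}}{u_n}\lesssim n^{1/3}.
\]

Consider the event that a single stretch covers the heights from $0.1n$ to $0.9n$, and that it starts at a height $a$ of prescribed parity. Add a virtual bar with top $n+1$, and let $b$ be the top of the bar that ends this stretch. The probability of the event is
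\[
\sum_{\substack{a\le0.1n\\ a\text{ of given parity}}}\ \sum_{0.9n+1\le b\le n+1}\frac{r_a\,p_{b-a}\,r_{n+1-b}}{r_{n+1}}\gtrsim\frac{n^{1/3}\,n^{-4/3}\,n^{1/3}}{n^{-2/3}}=1.
\]
Since all other tiles have even height, $N_y\equiv a\pmod2$ throughout the stretch. So $f\ge n/2$ on this event if $a$ is even, and $f\le-n/2$ if $a$ is odd. Thus $\Var(f)\gtrsim n^2$, and~\eqref{eq:trel} gives $\trel\gtrsim n\cdot n^2/n^{1/3}=n^{8/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
Let $k$ be large. In the $n\times n$ square a tile of level $j$ has width $n2^{-j}$ and height $2^j$. Up to an additive constant, which does not affect the chain, $|\sigma|$ is the sum over tiles of width plus height. We apply~\eqref{eq:bottleneck}, using $|\Omega_n|\le8^n$. The bounds on $\tmix$ then follow from~\eqref{eq:relmix}.

\medskip\noindent\emph{Case 1: $\lambda>1$.}
Let $A$ be the set of tilings with a bar, and $B$ the set with exactly two bars. The tiling by $n$ bars is in $A$, the tiling by $n$ tiles of level $k$ is in $A^c$, and both have $|\sigma|=n(n+1)$. A tiling in $B$ has no tile of level $k$, so it has $|\sigma|\le2(n+1)+(n-2)(n/2+2)$. Hence $\trel\ge\frac12\,8^{-n}\lambda^{n^2/2-2n}$.

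\medskip\noindent\emph{Case 2: $\lambda<1$.}
Let $A$ be the set where $N_{n/2}$ is odd, and $B$ the set of tilings having bars with tops $n/2$ and $n/2+1$. Put $i=\lfloor k/2\rfloor$, $a=2^i$, $b=n/a$, and
\[
e(j)=(2^j-a)(2^j-b)\ge0.
\]
A tile of level $j$ contributes $2^{-j}(n+4^j)$ to $|\sigma|$, and a uniformly random vertical line crosses it with probability $2^{-j}$. The heights of the tiles crossed by a line sum to $n$. Therefore
\[
|\sigma|=(a+b)n+\mathbb E\sum_{\text{tiles crossed}}e(\text{level}).
\]
Call the last term the excess. The function $e$ is decreasing for $j\le i$, and $n-(a+b)2^j\le e(j)\le n$ for $j<i$.

A band of height $2^j$ can be filled with tiles of level $j$. Stacking bands of height $a$ gives a tiling in $A^c$ with excess $0$. Stacking bands of heights $1,2,4,\dots,a/2$, then $n/a-1$ bands of height $a$, and then one more bar gives a tiling in $A$ with excess at most $(i+1)n$.

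In a tiling from $B$, the regions below and above the two middle bars both have height $n/2-1$. Fix one of these regions, a generic vertical line, and $j\le i$. The heights of the crossed tiles of level less than $j$ have sum congruent to $-1$ modulo $2^j$. This sum has at least $j$ binary digits equal to one, so there are at least $j$ such tiles. Each region thus contributes at least $\sum_{j<i}e(j)\ge(i-2)n$ to the excess, for a total of at least $(2i-4)n$. Hence $\trel\ge\frac12\,8^{-n}\lambda^{-(i-5)n}$.
\end{proof}

\section{Coupling the block moves}\label{sec:coupling}

We first show that shortening a notched rectangle by a moderate amount costs only a constant factor in weight. Let $V_s(N)$ be the weight of $\Omega(S(s,s+N))$.

\begin{lem}\label{lem:harnack}
Uniformly in $s$, if $N/5\le N'\le N$ then $V_s(N')\gtrsim V_s(N)$.
\end{lem}
\begin{proof}
Summing over the height $s+t$ at which the lowest stretch ends gives
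\[
V_s(N)=\sum_{\substack{0\le t\le N\\ t\text{ even}}}u_{(s+t)/2}\,u_{t/2}\,r_{N-t}.
\]
By~\eqref{eq:main}, $u_{(s+t)/2}u_{t/2}\asymp\gamma_t$, where $\gamma_t=((s+t+1)(t+1))^{-2/3}$ is decreasing in $t$. We claim that
\[
V_s(N)\asymp(N+1)^{-2/3}\sum_{0\le t\le N}\gamma_t.
\]
The lower bound holds because $r_{N-t}\gtrsim(N+1)^{-2/3}$ and the even $t$ carry at least half of the sum. For the upper bound, the terms with $t\le N/2$ have $r_{N-t}\lesssim(N+1)^{-2/3}$. The remaining terms contribute $O(\gamma_{\lceil N/2\rceil}(N+1)^{1/3})$, which is small enough since $\gamma$ is decreasing. Monotonicity also gives $\sum_{t\le N'}\gamma_t\ge\frac{N'+1}{N+1}\sum_{t\le N}\gamma_t$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Let $S=S(s,h)$ with $h$ large. The move $\Pi_1$ keeps all the bars and retiles every cell. It has range $h/2$. The other two moves depend on the size of the notch. Each of them locates its block by inspecting only tiles outside that block, so it does define a partition of $\Omega(S)$.

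\medskip\noindent\emph{Case 1: $s>h/2$.}
Put $a=\lfloor h/16\rfloor$. Let $Y$ be the top of the first half-bar in the left column whose top is above $2a$. If $Y$ exists and $Y\le s$, then $Y$ is even, and $\Pi_2$ retiles the part of $S$ above height $Y$. This is a copy of $S(s-Y,h-Y)$, and its height is at most $0.9h$. Otherwise $\Pi_2$ does nothing. Let $\Pi_3$ be the identity.

Start from any tiling. The lowest cell of the left column has height at least $s$. So by Lemma~\ref{lem:overshoot}, for each integer $m\in(a,2a]$, we have $Y=2m$ after $\Pi_1$ with probability $\gtrsim1/h$. Given this event, the tiling below height $2m$ is uniform among those compatible with $Y=2m$. The move $\Pi_2$ then makes the rest uniform and independent. The outcome is uniform on $\{Y=2m\}$, whatever the starting tiling was. We take $\nu$ to be the average of these $a\asymp h$ uniform measures.

\medskip\noindent\emph{Case 2: $s\le h/2$.}
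Put $y_0=\lceil h/2\rceil$ and $y_*=\lfloor0.9h\rfloor$. A \emph{marker} of a column is a bar, or a half-bar in that column. In each column $i\in\{1,2\}$, find the first marker with top above $y_0$, and call its top $Y_i$. If either marker does not exist, $\Pi_2$ does nothing. Otherwise there are two possibilities.
\begin{itemize}
\item One of the two markers is a bar. Then its top is $\max(Y_1,Y_2)$, and $\Pi_2$ retiles the rectangle above it.
\item Both are half-bars. Then no bar has its top in $(y_0,\max(Y_1,Y_2)]$, so they lie in the same stretch and $Y_1\equiv Y_2\pmod2$. The move $\Pi_2$ retiles the notched rectangle formed by the part of column $1$ above $Y_1$ and the part of column $2$ above $Y_2$.
\end{itemize}
In both cases the block has height at most $h/2$.

Next let $Y$ be the bottom of the highest bar whose bottom is below $y_*$. The move $\Pi_3$ retiles the region $S(s,Y)$ under that bar, and does nothing if there is no such bar. It has range $0.9h$. We now follow the three moves from an arbitrary tiling.

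\smallskip
\emph{After $\Pi_1$, we have $Y_1,Y_2\le0.6h$ with probability $\gtrsim1$.} This is certain if some bar has its top in $(y_0,0.6h]$. If not, a single stretch covers the heights from $y_0$ to $\lfloor0.6h\rfloor$. Consider one of its cells, starting at height $y'\le y_0$. Apply Lemma~\ref{lem:overshoot} in this cell with $a=\lfloor(0.55h-y')/2\rfloor\ge h/50$, and sum over $m\in(a,a+h/50]$. With probability $\gtrsim1$, the cell receives a half-bar with top in $(0.55h,0.6h]$. The two cells are retiled independently.

\smallskip
\emph{Suppose that $Y_1,Y_2\le0.6h$. After $\Pi_2$, for each integer $y\in[0.7h,0.8h]$, we have $Y=y$ with probability $\gtrsim1/h$.} Let $s'$ be the notch of the block, and let $b=\max(Y_1,Y_2)$. The event $Y=y$ says that the line at height $y$ cuts the block into a shorter notched rectangle, tiled arbitrarily, and a rectangle of height $h-y$. In the latter, read from the top down, the first bar to reach beyond depth $h-y_*$ must end at depth $h-y$. So the probability is
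\[
g(h-y_*,h-y)\,\frac{V_{s'}(y-b)}{V_{s'}(h-b)}.
\]
The first factor is $\gtrsim1/h$ by Lemma~\ref{lem:overshoot}. The second is $\gtrsim1$ by Lemma~\ref{lem:harnack}, since $y-b\ge h/10$ and $h-b\le h/2$.

\smallskip
Given $Y=y$, the tiling above height $y$ is uniform among those compatible with $Y=y$. The move $\Pi_3$ makes the tiling below height $y$ uniform and independent. The outcome is uniform on $\{Y=y\}$, whatever the starting tiling was. We take $\nu$ to be the average of these measures over the integers $y\in[0.7h,0.8h]$.
\end{proof}

\section{The number of half-dyadic tilings}\label{sec:count}

We now prove~\eqref{eq:main}, which completes the proofs of all our theorems. We first find the order of the partial sums of $r$, and then pass to individual terms.

For $k\ge1$ let $I_k=(2^{k-1},2^k]\cap\mathbb Z$, and set
\[
d_k=\sum_{i\in I_k}r_i,\qquad t_k=\sum_{\ell\in I_k}p_\ell.
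\]
Write $*$ for convolution and $\tilde p_\ell=\ell p_\ell$. For $k\ge0$ set
\[
R_k=\sum_{i\le2^k}r_i,\qquad T_k=\sum_{\ell>2^k}p_\ell,\qquad\mu_k=2^{-k}\sum_{\ell\le2^k}\tilde p_\ell,\qquad W_k=\sum_{i\le2^k}(r*r)_i^2.
\]
From the definitions and~\eqref{eq:renewal}, for $k\ge1$,
\begin{equation}\label{eq:basic}
xt_{k+1}=\sum_{i\in I_k}r_i^2,\qquad t_k\le2\mu_k,\qquad\mu_{k+1}\le\tfrac12\mu_k+t_{k+1}.
\end{equation}

We use two standard facts about renewal processes. First, any $2^k$ consecutive terms of $r$ sum to at most $R_k$, as one sees by restarting the process at its first visit to the interval. In particular $R_{k+1}\le2R_k$. Second, as in~\cite{erickson},
\begin{equation}\label{eq:wald}
R_k(\mu_k+T_k)\asymp1.
\end{equation}
To see this, truncate the steps at $2^k$ and stop when their sum first reaches $2^k$. The expected number of steps is $\sum_{i<2^k}r_i\asymp R_k$, each has mean $2^k(\mu_k+T_k)$, and the final sum lies in $[2^k,2^{k+1})$. Wald's identity gives~\eqref{eq:wald}.

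Let $F(z)=\sum p_\ell z^\ell$ and $U(z)=\sum r_iz^i=1/(1-F(z))$. Differentiating gives $zU'=U^2\cdot zF'$, that is,
\begin{equation}\label{eq:identity}
i\,r_i=(r*r*\tilde p)_i.
\end{equation}
Taking $\ell^1$ and $\ell^2$ norms over $I_k$ and using Young's inequality, we get for $k\ge1$
\begin{equation}\label{eq:young}
d_k\le2\mu_kR_k^2,\qquad t_{k+1}\lesssim\mu_k^2W_k.
\end{equation}

\subsection{Partial Sums}

\begin{lem}\label{lem:apriori}
We have $R_k\lesssim2^{k/3}$ and $W_k\lesssim R_k$.
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality, \eqref{eq:basic} and~\eqref{eq:wald}, we have $d_k^2\le2^kt_{k+1}\lesssim2^k/R_k\le2^k/d_k$. So $d_k\lesssim2^{k/3}$, which gives the first bound.

For the second, note that $(r*r)_i\le2\sum_{i/2\le m\le i}r_mr_{i-m}$. By Young's inequality and~\eqref{eq:basic}, for $j\ge2$,
\[
\sum_{i\in I_j}(r*r)_i^2\lesssim R_j^2(t_j+t_{j+1}).
\]
Hence $W_k\lesssim1+\sum_{j=2}^{k+1}R_j^2t_j$. Group the indices $j$ according to the integer $e$ with $2^e\le R_j<2^{e+1}$. If $j_0$ is the first index in a group, the $t_j$ in that group sum to at most $2(\mu_{j_0}+T_{j_0})\lesssim2^{-e}$. The group therefore contributes $O(2^e)$, and the total is $O(R_{k+1})=O(R_k)$.
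\end{proof}

\begin{lem}\label{lem:regular}
For $k\ge1$ we have $\mu_k\asymp1/R_k$ and $T_k\lesssim\mu_k$. Moreover, there is $\beta\in(0,1]$ such that $R_j\lesssim2^{-\beta(k-j)}R_k$ for all $j\le k$.
\end{lem}
\begin{proof}
Suppose that $\mu_kR_k\le\delta$, where $\delta$ is a small constant. By~\eqref{eq:young} and Lemma~\ref{lem:apriori}, $t_{k+1}\lesssim\delta\mu_k$, so $\mu_{k+1}\le0.6\mu_k$. Then
\[
d_{k+1}\le2\mu_{k+1}R_{k+1}^2\le8\delta R_k\le R_k/2,
\]
and so $\mu_{k+1}R_{k+1}\le0.9\delta$. By induction $\mu_j\le0.6^{j-k}\mu_k$ for all $j\ge k$. This gives $T_k\le2\sum_{j>k}\mu_j\le3\mu_k$, which contradicts~\eqref{eq:wald} when $\delta$ is small. Thus $\mu_kR_k\gtrsim1$, and the first two claims follow from~\eqref{eq:wald}.

Summing the last inequality in~\eqref{eq:basic} gives $\sum_{j\ge k}\mu_j\le2(\mu_k+T_k)\lesssim\mu_k$. So these tail sums are comparable to $\mu_k$, and they shrink by a fixed factor each time $k$ increases by one. This proves the last claim.
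\end{proof}

\begin{lem}\label{lem:fourier}
Let $\rho=\exp(-2^{-k})$ and $|\theta|\le\pi$. Then $|U(\rho e^{\mathrm i\theta})|\lesssim R_k$. If $0\le j\le k$ and $|\theta|>2^{-j-1}$, then also $|U(\rho e^{\mathrm i\theta})|\lesssim R_j$.
\end{lem}
\begin{proof}
Splitting the series into runs of $2^k$ terms gives $U(\rho)\lesssim R_k$, which proves the first bound. For the second, put $D=|1-F(\rho e^{\mathrm i\theta})|$. Taking real parts and using Lemma~\ref{lem:recurrent},
\begin{equation}\label{eq:real}
D\ge\sum_\ell p_\ell\rho^\ell(1-\cos\ell\theta).
\end{equation}
If $|\theta|>1/2$, the term $\ell=1$ gives $D\gtrsim1$. By symmetry and the monotonicity of $R_j$, it remains to treat $2^{-j-1}<\theta\le2^{-j}$ with $1\le j\le k$.

Consider the imaginary part $\sum p_\ell\rho^\ell\sin\ell\theta$ of $F$, whose absolute value is at most $D$. The terms with $\ell\le2^j$ sum to at least $c\mu_j$, for an absolute constant $c>0$. By Cauchy--Schwarz, the inequality $\sin^2\le2(1-\cos)$, and~\eqref{eq:real}, the remaining terms sum to at most $\sqrt{2T_jD}$ in absolute value. So $c\mu_j\le D+\sqrt{2T_jD}$. Since $T_j\lesssim\mu_j$, this forces $D\gtrsim\mu_j\asymp1/R_j$.
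\end{proof}

\begin{lem}\label{lem:sums}
We have $R_k\asymp2^{k/3}$.
\end{lem}
\begin{proof}
Let $z_k=R_k^3/2^k$. We know that $z_k\lesssim1$, and must bound it from below. By Parseval's identity and Lemma~\ref{lem:fourier},
\[
W_k\lesssim\int_{-\pi}^\pi|U(\rho e^{\mathrm i\theta})|^4\,d\theta\lesssim\sum_{j\le k}2^{-j}R_j^4=\sum_{j\le k}R_jz_j.
\]
For $j\le k$ we have both $z_j\lesssim1$ and $z_j\le2^{k-j}z_k$, so $z_j\lesssim(2^{k-j}z_k)^{\beta/2}$. Lemma~\ref{lem:regular} now yields $W_k\lesssim R_kz_k^{\beta/2}$. By~\eqref{eq:young}, $t_{k+1}\lesssim\mu_kz_k^{\beta/2}$.

Put $\zeta_k=2^k\mu_k^3\asymp1/z_k$. If $\zeta_k$ exceeds a suitable constant, the last estimate and~\eqref{eq:basic} give $\mu_{k+1}\le0.6\mu_k$, and hence $\zeta_{k+1}<\zeta_k$. In every case $\zeta_{k+1}\lesssim\zeta_k$. So $\zeta_k$ is bounded.
\end{proof}

Combining Lemmas~\ref{lem:fourier} and~\ref{lem:sums}, for $\rho=\exp(-2^{-k})$ we have
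\begin{equation}\label{eq:U}
|U(\rho e^{\mathrm i\theta})|\lesssim\min\big(2^{k/3},|\theta|^{-1/3}\big).
\end{equation}

\subsection{Individual Terms}

\begin{lem}\label{lem:upperpt}
We have $r_i\lesssim(i+1)^{-2/3}$.
\end{lem}
\begin{proof}
Write $\|\cdot\|_{q,k}$ for the $\ell^q$ norm on $\{0,\dots,2^k\}$. For fixed $q\in[2,3)$, the Hausdorff--Young inequality applied to $U^2$, together with~\eqref{eq:U}, gives
\[
\|r*r\|_{q,k}\lesssim2^{k(1/q-1/3)}.
\]
Let $H(v)$ be the statement that $\|\tilde p\|_{v,k}\lesssim2^{k(1/v-1/3)}$ for all $k$. The statement $H(1)$ holds because $\mu_k\asymp2^{-k/3}$. If $H(v)$ holds and $1/w=1/q+1/v-1\ge0$, then~\eqref{eq:identity} and Young's inequality give
\[
\|r\|_{\ell^w(I_k)}\lesssim2^{k(1/w-2/3)}.
\]
When $2\le w<6$, we square this using~\eqref{eq:renewal} and sum over scales, which gives $H(w/2)$.

We apply this three times. With $(v,q)=(1,5/2)$ we get $w=5/2$, and so $H(5/4)$. With $(v,q)=(5/4,20/9)$ we get $w=4$, and so $H(2)$. With $(v,q)=(2,2)$ we get $w=\infty$, which is the lemma.
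\end{proof}

For the lower bound we first show that, at every scale, the steps are spread over a whole interval.

\begin{lem}\label{lem:window}
There are constants $0<\delta<a<1$ such that, for every large $n=2^k$, there is an integer $m\in[an,n]$ with $p_\ell\gtrsim n^{-4/3}$ for all odd $\ell\in[2m-\delta n,2m+\delta n]$.
\end{lem}
\begin{proof}
Let $\rho=e^{-1/n}$. By~\eqref{eq:identity}, the numbers $b_i=\rho^i\,i\,r_i$ are the Fourier coefficients of $U(\rho e^{\mathrm i\theta})^2G(\theta)$, where $G(\theta)=\sum\tilde p_\ell\rho^\ell e^{\mathrm i\ell\theta}$. Lemma~\ref{lem:upperpt} gives $\tilde p_\ell\lesssim\ell^{-1/3}$, so $\|G\|_2\lesssim n^{1/6}$. By Cauchy--Schwarz and~\eqref{eq:U},
\[
|b_i-b_{i'}|\lesssim n^{1/6}\Big(\int_0^\pi\theta^{-4/3}\min\big(1,\theta^2|i-i'|^2\big)\,d\theta\Big)^{1/2}\lesssim n^{1/6}|i-i'|^{1/6}.
\]
By Lemmas~\ref{lem:sums} and~\ref{lem:upperpt}, if $a$ is a small constant then the terms $r_i$ with $an\le i\le n$ sum to $\gtrsim n^{1/3}$. So some $m$ in this range has $r_m\gtrsim n^{-2/3}$, and hence $b_m\gtrsim n^{1/3}$. For a small constant $\delta<a$, the displayed bound gives $b_i\gtrsim n^{1/3}$, and so $r_i\gtrsim n^{-2/3}$, whenever $|i-m|\le\delta n$. Now apply~\eqref{eq:renewal}.
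\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
In view of Lemmas~\ref{lem:growth}, \ref{lem:recurrent} and~\ref{lem:upperpt}, it remains to show that $r_N\gtrsim N^{-2/3}$ for large $N$. Choose a power of two $n\in(\delta N/32,\delta N/16]$. Take $m$ from Lemma~\ref{lem:window}, and let $J=[2m-\delta n,2m+\delta n]$. Put $j=\lfloor N/(2m)\rfloor$. Then
\[
4/\delta\le j\le16/(a\delta)\qquad\text{and}\qquad0\le N/j-2m\le\delta n/2.
\]

Let $\eta=\delta/(4j)$. We consider renewal paths from $0$ to $N$ made of $j$ steps $\ell_1,\dots,\ell_j\in J$ and $j+1$ runs of other steps lying before, between and after them. The runs have total lengths $s_0,\dots,s_j\le\eta n$. Since $\eta n<\min J$, a run cannot contain a step in $J$, so each such path has only one description of this form.

Choose the lengths $s_i$ freely, and choose odd $\ell_1,\dots,\ell_{j-1}$ within $\eta n$ of $N/j$. The last step $\ell_j$ is then determined. It lies within $2j\eta n=\delta n/2$ of $N/j$, so it belongs to $J$. It is odd provided that $s_0$ has the right parity.

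By Lemma~\ref{lem:sums} and the inequality $r_{s+1}\ge xr_s$, the sum of $r_s$ over $s\le\eta n$ of either parity is $\gtrsim n^{1/3}$. Since $j$ is bounded, we conclude that
\[
r_N\gtrsim\big(n^{1/3}\big)^{j+1}\,n^{j-1}\,\big(n^{-4/3}\big)^{j}=n^{-2/3}\asymp N^{-2/3}.
\]
This proves~\eqref{eq:main}, and hence $Z_N=\omega^Nu_N\asymp\omega^NN^{-2/3}$.
\end{proof}

\end{document}
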